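# A short proof of permanental dominance for immanants through order twenty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li recently proved that the permanent dominates every normalized immanant of a positive semidefinite Hermitian matrix of order at most 15. That proof combines earlier theorems of Pate with large computer-generated certificates. We give a short proof that uses neither. It treats all partitions by one argument and works through order 20. In every order, it also covers all partitions with at most five parts exceeding 2.

## 1. Introduction

For a partition $\lambda\vdash n$, let $\chi^\lambda$ be the corresponding irreducible character of $\mathfrak S_n$, and put $f^\lambda=\chi^\lambda(1)$. The normalized immanant of an $n\times n$ matrix $A$ is
$$
\bar d_\lambda(A)=\frac1{f^\lambda}\sum_{\sigma\in\mathfrak S_n}\chi^\lambda(\sigma)\prod_{i=1}^nA_{i,\sigma(i)} .
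$$
In particular $\bar d_{(n)}=\operatorname{per}$. For immanants, Lieb's permanental dominance conjecture [4] asserts that $\bar d_\lambda(A)\le\operatorname{per}A$ whenever $A$ is positive semidefinite.

### Previous results

In a series of papers culminating in [6, 7], Pate proved the conjecture for $n\le13$. He also proved it for all partitions $(p,q^u,r^v,2^s,1^t)$ with $u\le2$ and $v\le1$, which include those with at most three parts exceeding 2. We follow the accounts of his work in [3, 8].

Through order 15 this left $(4,4,3,3)$, $(5,4,3,3)$ and $(3^5)$. Li [3] settled these three cases by exact certificates combining 20, 7 and 125 inequalities respectively. The last certificate is an identity in 176 coordinates with a 115-digit multiplier. Li also obtained several infinite families, including $(a,b,3,3)$ for $a\ge b\ge4$ and $5a\ge8b$. To our knowledge, [3] is the only previous proof for $n\le15$.

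### What is new

**Theorem.** *Let $A$ be a complex Hermitian positive semidefinite $n\times n$ matrix, and let $\lambda\vdash n$. Then $\bar d_\lambda(A)\le\operatorname{per}A$ in each of the following cases:*

* **(a)** *$n\le20$;*
* **(b)** *$n$ is arbitrary and $\lambda$ has at most five parts exceeding $2$.*

Part (a) contains the main theorem of [3]. Its proof uses only textbook representation theory and multilinear algebra. It needs no machine computation and no previously known case of the conjecture. Part (b) also uses Lieb's block inequality for permanents, but only for partitions with more than five rows.

The idea is to detach the last row of $\lambda$, of length $m$, and contract it $k$ times with the remaining rows. This produces numbers $a_0,\dots,a_m\ge0$. Up to a common factor, their alternating sum is $\bar d_\lambda(A)$, and a certain positive combination of them is an average of normalized immanants. The two sums are compared using
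$$
k\,a_k\le(2m-k)\,a_{k-1},
$$
which holds because $m$ vectors span a space of dimension at most $m$.

For example, the hardest case of [3] becomes
$$
\bar d_{(3^5)}=c\,(a_0-a_1+a_2-a_3)\le c\left(a_0+\tfrac34a_1+\tfrac3{10}a_2+\tfrac1{20}a_3\right)=\bar d_{(6,3,3,3)},
$$
with $c>0$. The inequality follows at once from $a_2\le2a_1$.

Averaging over $\mathfrak S_n$ and expressing swaps between two blocks as squared norms of contractions are taken from Pate's method [5], which is also the basis of [3]. Identity (7) below is the standard formula for the Laplacian of the Koszul complex. Our contribution is to combine the resulting upper bound on $a_k$ with the two operator identities of Lemma 2.

## 2. Preliminaries

Let $V$ be a complex inner product space of finite dimension at least $n$, with inner product conjugate-linear in the first variable. The group $\mathfrak S_n$ permutes the positions of $V^{\otimes n}$. We regard $\Lambda^pV$ and $\operatorname{Sym}^pV$ as subspaces of $V^{\otimes p}$. All projections are orthogonal.

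We use three standard facts [2, Lectures 6 and 15].

**(F1) Schur–Weyl duality.** There is an orthogonal decomposition $V^{\otimes n}=\bigoplus_{\nu\vdash n}W_\nu\otimes M_\nu$, where $W_\nu$ and $M_\nu$ are the irreducible modules of $GL(V)$ and $\mathfrak S_n$ labelled by $\nu$. The projection onto the $\nu$-summand is
$$e_\nu=\frac{f^\nu}{n!}\sum_\sigma\chi^\nu(\sigma)\sigma.$$
An operator $h$ commutes with the unitary group of $V$ if and only if it is a linear combination of permutations. In that case $h=\bigoplus_\nu 1\otimes h_\nu$. We call such an operator *invariant*, and say that $\nu$ *occurs* in $h$ if $h_\nu\ne0$.

**(F2) Highest weights.** Let $\mu$ have column lengths $\mu'_1,\mu'_2,\dots$. Every constituent $W_\nu$ of $\bigotimes_j\Lambda^{\mu'_j}V$ satisfies $\nu\le\mu$ in lexicographic order. The tensors $\bigotimes_j(w_1\wedge\dots\wedge w_{\mu'_j})$, with $w_1,w_2,\ldots\in V$, span a copy of $W_\mu$.

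**(F3) Pieri's rule.** The constituents of $W_\alpha\otimes\operatorname{Sym}^mV$ are the $W_\nu$ for which $\nu$ is obtained from $\alpha$ by adding $m$ boxes, no two in the same column.

Given a positive semidefinite $A$, choose $x_1,\dots,x_n\in V$ with $A_{ij}=\langle x_i,x_j\rangle$, and put $x=x_1\otimes\dots\otimes x_n$. For invariant $h$ define
$$
\varphi_A(h)=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\langle\sigma x,h\,\sigma x\rangle .
$$

**Lemma 1.** *Let $h\ne0$ be invariant and positive semidefinite. Then $\varphi_I(h)>0$, and*
$$
\frac{\varphi_A(h)}{\varphi_I(h)}=\sum_{\nu\vdash n}\pi_\nu\,\bar d_\nu(A).
$$
*Here $\pi$ is a probability vector independent of $A$, and $\pi_\nu>0$ exactly when $\nu$ occurs in $h$.*

*Proof.* By Schur's lemma,
$$\frac1{n!}\sum_\sigma\sigma^{-1}h\sigma=\sum_\nu\frac{\operatorname{tr}h_\nu}{f^\nu}\,e_\nu.$$
Also $\langle x,e_\nu x\rangle=(f^\nu)^2\,\bar d_\nu(A)/n!$. Therefore
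$$
\varphi_A(h)=\sum_\nu\frac{f^\nu\operatorname{tr}h_\nu}{n!}\,\bar d_\nu(A).
$$
Each $h_\nu$ is positive semidefinite and $\bar d_\nu(I)=1$, so the lemma follows. ∎

## 3. Two operator identities

Fix $\lambda\vdash n$ with $r+1\ge2$ rows, and put
$$
m=\lambda_{r+1},\qquad \alpha=(\lambda_1,\dots,\lambda_r),\qquad \lambda^+=(\lambda_1+m,\lambda_2,\dots,\lambda_r).
$$
The first $m$ columns of $\alpha$ all have length $r$. Label the tensor positions by the boxes $(i,j)$ of $\lambda$. Let $R$ be the last row, and let $F$ consist of the first $m$ boxes of the first row.

Realize $W_\alpha$ on the boxes of $\alpha$ as in (F2), and $\operatorname{Sym}^mV$ on $R$. We use the following invariant operators:

* $P$ is the projection onto $W_\alpha\otimes\operatorname{Sym}^mV$.
* $C$ is the projection that antisymmetrizes each column of $\lambda$.
* $S$ is the projection that symmetrizes the $2m$ positions in $F\cup R$.
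* For $J\subseteq\{1,\dots,m\}$, the permutation $\tau_J$ swaps the boxes $(1,j)$ and $(r+1,j)$ for every $j\in J$.

For $0\le k\le m$ set
$$
E_k=r^k\sum_{|J|=k}P\tau_JP,\qquad \theta_k=\binom mk\Big/\binom{r+k-1}{k}.
$$
Thus $E_0=P$ and $\theta_0=1$. Finally, put
$$
H=\sum_{k=0}^m(-1)^kE_k,\qquad K=\sum_{k=0}^m\theta_kE_k .
$$

**Lemma 2.** *The operators $H$ and $K$ are positive multiples of $PCP$ and $PSP$ respectively, so both are positive semidefinite. No partition other than $\lambda$ occurs in $H$. The partition $\lambda^+$ occurs in $K$, and every partition occurring in $K$ has at most $r+1$ rows.*

*Proof.* **Reduction to test vectors.** The range of $P$ is spanned by the vectors
$$
\xi=\Big(\bigotimes_j w_1\wedge\dots\wedge w_{\alpha'_j}\Big)\otimes z^{\otimes m},
$$
which depend polynomially on $p=(w_1,\dots,w_r,z)\in V^{r+1}$. An operator $Y=PYP$ is determined by the numbers $\langle\xi,Y\xi\rangle$. Indeed, $\langle\xi(p'),Y\xi(p)\rangle$ is a polynomial in $\overline{p'}$ and $p$, and such a polynomial is determined by its values at $p'=p$.

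By Gram–Schmidt and rescaling, it suffices to consider orthonormal $w_1,\dots,w_r$ and a unit vector $z$, with $\xi$ normalized to length one. Let $\Pi$ be the projection of $V$ onto the span of the $w_i$, and put $t=\|\Pi z\|^2$.

The normalized wedge of $w_1,\dots,w_r$ has reduced density matrix $\Pi/r$ in any one position. The boxes of $F$ lie in distinct columns. Hence, for any operator $Y$ acting only on $F\cup R$,
$$
\langle\xi,Y\xi\rangle=\operatorname{tr}\Big(Y\,\big[(\Pi/r)^{\otimes m}\otimes(zz^*)^{\otimes m}\big]\Big).\tag{1}
$$
In particular $\langle\xi,\tau_J\xi\rangle=(t/r)^{|J|}$, and so
$$
\langle\xi,E_k\xi\rangle=\binom mk t^k.\tag{2}
$$

**The operator $H$.** On tensors already antisymmetric in their first $r$ positions, the antisymmetrizer of $r+1$ positions acts as
$$\frac1{r+1}\Big(1-\sum_{i=1}^r(i\ \ r{+}1)\Big).$$
In each of the first $m$ columns of $\xi$, each of these transpositions has expectation $t/r$. The other columns are already antisymmetric. Thus
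$$\langle\xi,C\xi\rangle=\Big(\frac{1-t}{r+1}\Big)^m.$$
By (2), $\langle\xi,H\xi\rangle=(1-t)^m$. Hence $H=(r+1)^mPCP$.

**The operator $K$.** Let $w$ be uniformly distributed on the unit sphere of the range of $\Pi$, and let $Q_k$ be the projection onto $\operatorname{Sym}^kV$. Schur's lemma and a comparison of traces give
$$
\mathbb E\,(ww^*)^{\otimes k}=Q_k\Pi^{\otimes k}\Big/\binom{r+k-1}k,
\qquad\text{so}\qquad
\mathbb E\,|\langle w,z\rangle|^{2k}=t^k\Big/\binom{r+k-1}k.\tag{3}
$$
The projection $S$ absorbs the symmetrizer of $F$. So (1), together with the first formula of (3) for $k=m$, gives
$$
\langle\xi,S\xi\rangle=r^{-m}\binom{r+m-1}{m}\,\mathbb E\,\langle\eta,S\eta\rangle,
\qquad \eta=w^{\otimes m}\otimes z^{\otimes m}.
$$
If a permutation $\sigma$ of $F\cup R$ sends exactly $k$ elements of $F$ into $R$, then $\langle\eta,\sigma\eta\rangle=|\langle w,z\rangle|^{2k}$. The proportion of such permutations is $\binom mk^2/\binom{2m}m$. Therefore, with $\gamma=r^{-m}\binom{r+m-1}m/\binom{2m}m$,
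$$
\langle\xi,S\xi\rangle
=\gamma\sum_k\binom mk^2\,\mathbb E\,|\langle w,z\rangle|^{2k}
=\gamma\sum_k\theta_k\binom mk t^k
=\gamma\,\langle\xi,K\xi\rangle .
$$
Hence $K=\gamma^{-1}PSP$.

**The partitions that occur.** By (F3), a partition $\nu$ occurring in $P$ contains $\alpha$ and has at most $r+1$ rows. In particular $\nu\ge\lambda$ lexicographically. By (F2), a partition occurring in $C$ satisfies $\nu\le\lambda$. So only $\lambda$ can occur in $H$, and only partitions with at most $r+1$ rows can occur in $K$.

Finally, take $z=w_1$. The columns of $\lambda^+$ are those of $\alpha$ together with $m$ columns of length one. By (F2), $\xi$ then lies in the $\lambda^+$-summand of $V^{\otimes n}$. Since $\langle\xi,K\xi\rangle=\sum_k\theta_k\binom mk>0$, the partition $\lambda^+$ occurs in $K$. ∎

## 4. The contraction inequality

Put $a_k=\varphi_A(E_k)$.

**Lemma 3.** *All $a_k$ are nonnegative, and*
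$$
k\,a_k\le(2m-k)\,a_{k-1}\qquad(1\le k\le m).\tag{4}
$$
*If $A=I$, then $a_k=0$ for $k\ge1$.*

*Proof.* It suffices to prove these statements with $\langle y,E_ky\rangle$ in place of $a_k$, for each decomposable tensor $y=\sigma x$.

Write $Py=u\otimes v$, where $u\in W_\alpha$ and $v$ is the symmetrized product of the $m$ vectors placed in $R$. Choose an orthonormal basis of $V$ whose first $m$ elements span a space $L$ containing those vectors. Then $v$ and its coordinatewise conjugate $\bar v$ both lie in $\operatorname{Sym}^mL$.

For $|J|=k$ put $g_J=r^k\langle u\otimes v,\tau_J(u\otimes v)\rangle$, so that $\langle y,E_ky\rangle=\sum_{|J|=k}g_J$. Write coordinates as $u_{\mathbf i,\mathbf p}$ and $v_{\mathbf i,\mathbf q}$, where $\mathbf i$ collects the indices in the $k$ swapped positions. Then
$$
g_J=r^k\sum_{\mathbf i,\mathbf i',\mathbf p,\mathbf q}
\overline{u_{\mathbf i',\mathbf p}\,v_{\mathbf i,\mathbf q}}\;u_{\mathbf i,\mathbf p}\,v_{\mathbf i',\mathbf q}
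=r^k\sum_{\mathbf p,\mathbf q}\Big|\sum_{\mathbf i}u_{\mathbf i,\mathbf p}\,\bar v_{\mathbf i,\mathbf q}\Big|^2\ge0.\tag{5}
$$

If $A=I$, the vectors placed outside $R$ are orthogonal to $L$. By (F1), $u$ is a linear combination of permutations of their tensor product. Hence (5) vanishes for $k\ge1$.

To prove (4), we use the usual annihilation operators $c_i$ on $\bigoplus_p\Lambda^pV$ and $b_i$ on $\bigoplus_p\operatorname{Sym}^pL$, for $1\le i\le m$. Each sends a tensor $T$ of degree $p$ to the tensor with coordinates $\sqrt p\,T_{i,i_2,\dots,i_p}$. They satisfy the standard relations [1, §5.2]
$$
c_ic_j^*+c_j^*c_i=\delta_{ij},\qquad
b_ib_j^*-b_j^*b_i=\delta_{ij},\qquad
\sum_{i=1}^mb_i^*b_i=\ell\ \text{ on }\operatorname{Sym}^\ell L.\tag{6}
$$
For $D=\sum_{i=1}^mc_i\otimes b_i$, these relations give
$$
\begin{aligned}
DD^*+D^*D
&=\sum_{i,j}c_ic_j^*\otimes(\delta_{ij}+b_j^*b_i)+\sum_{i,j}c_j^*c_i\otimes b_j^*b_i\\
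&=\sum_{i=1}^mc_ic_i^*\otimes1+1\otimes\sum_{i=1}^mb_i^*b_i .
\end{aligned}\tag{7}
$$
Since $c_ic_i^*\le1$ and $D^*D\ge0$, we have $DD^*\le m+\ell$ on $\Lambda^{r-1}V\otimes\operatorname{Sym}^\ell L$. Consequently
$$
\|D\psi\|^2\le(m+\ell)\,\|\psi\|^2
\qquad\text{for }\psi\in\Lambda^rV\otimes\operatorname{Sym}^{\ell+1}L.\tag{8}
$$
The same bound holds after tensoring $D$ with an identity operator.

The tensor $u$ is antisymmetric in each column. For $j\le m$, let $D_j$ denote $D$ acting on the $j$th column and on the symmetric factor. These operators commute. Put $D_J=\prod_{j\in J}D_j$. Taking account of the factors $\sqrt p$, formula (5) says that
$$
\|D_J(u\otimes\bar v)\|^2=m(m-1)\cdots(m-k+1)\,g_J\qquad(|J|=k).
$$
Now let $|J|=k-1$ and $j\notin J$. Applying (8) to $D_j$, with $\ell=m-k$, gives
$$
(m-k+1)\,g_{J\cup\{j\}}\le(2m-k)\,g_J .
$$
Sum over all such pairs $(J,j)$. Each $k$-set appears $k$ times on the left, and each $(k-1)$-set appears $m-k+1$ times on the right. Dividing by $m-k+1$ gives (4). ∎

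## 5. Proof of the theorem

**Proposition 4.** *Suppose that $r\le4$, or $m\le2$, or $(r,m)=(5,3)$. Then*
$$
\bar d_\lambda(A)\le\sum_\nu\pi_\nu\,\bar d_\nu(A),
$$
*where $\pi$ is a probability vector on the partitions of $n$ with at most $r+1$ rows, and $\pi_{\lambda^+}>0$.*

*Proof.* By Lemmas 3 and 1, $\varphi_I(H)=\varphi_I(K)=\varphi_I(P)>0$. Lemmas 1 and 2 therefore give
$$
\bar d_\lambda(A)=\frac1{\varphi_I(P)}\sum_{k=0}^m(-1)^ka_k,
\qquad
\sum_\nu\pi_\nu\bar d_\nu(A)=\frac1{\varphi_I(P)}\sum_{k=0}^m\theta_ka_k,\tag{9}
$$
with $\pi$ as described. We must show that
$$
\sum_{k\text{ even},\,k\ge2}(1-\theta_k)\,a_k\le\sum_{k\text{ odd}}(1+\theta_k)\,a_k .
$$
Pair each even $k$ with $k-1$. By Lemma 3, it suffices to check that $(2m-k)(1-\theta_k)\le k(1+\theta_{k-1})$ for $2\le k\le m$. With $s=m-k$, this reads
$$
2s\le(k+2s)\,\theta_k+k\,\theta_{k-1}.\tag{10}
$$
For $s=0$ this is trivial, which settles the case $m\le2$. For $(r,m)=(5,3)$, the only remaining value is $k=2$, where (10) reads $2\le\frac45+\frac65$.

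For $r\le4$ we have $\theta_j\ge\binom mj/\binom{j+3}j$ for all $j$. There are three cases.

* If $s\ge3$, then $\theta_k\ge1$, and (10) follows.
* If $s=2$, then $\theta_k\ge\frac3{k+3}$ and $\theta_{k-1}\ge1$. The right side of (10) is at least $3+k>4$.
* If $s=1$, then $\theta_k\ge\frac6{(k+2)(k+3)}$ and $\theta_{k-1}\ge\frac3{k+2}$. The right side of (10) is at least $\frac{6+3k}{k+3}\ge2$. ∎

**Proof of (a), and of (b) for at most five rows.** Fix $A$. If $n\le20$, let $\mathcal P$ be the set of all partitions of $n$. Otherwise let $\mathcal P$ be the set of partitions of $n$ with at most five rows.

Proposition 4 applies to every member of $\mathcal P$ other than $(n)$. Indeed, if $r\ge5$ and $m\ge3$, then $(r+1)m\le n\le20$ forces $(r,m)=(5,3)$.

Among the $\lambda\in\mathcal P$ that maximize $\bar d_\lambda(A)$, choose one with the fewest rows. Suppose $\lambda\ne(n)$. Proposition 4 bounds the maximum by an average over $\mathcal P$ in which $\lambda^+$ has positive weight. So $\lambda^+$ is also a maximizer. It has fewer rows than $\lambda$, a contradiction. Hence the maximum is $\bar d_{(n)}(A)=\operatorname{per}A$. ∎

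**The remaining cases of (b).** Write $A[T]$ for the principal submatrix indexed by $T$. Lieb's inequality [4] states that, for positive semidefinite $A$,
$$\operatorname{per}A[T^c]\,\operatorname{per}A[T]\le\operatorname{per}A.$$

We use induction on the number of rows. If $\lambda$ satisfies (b) and has more than five rows, then $m\le2$ and $\alpha$ also satisfies (b). By Lemma 3, $a_1\ge0$, and $a_2\le a_1$ when $m=2$. So the alternating sum in (9), a formula valid for every $\lambda$ with at least two rows, is at most $a_0$. This gives
$$
\bar d_\lambda(A)\le\frac{\varphi_A(P)}{\varphi_I(P)}
=\binom nm^{-1}\sum_{|T|=m}\bar d_\alpha(A[T^c])\,\operatorname{per}A[T].
$$
To see the equality, group the permutations in $\varphi_A(P)$ by the set $T$ of indices placed in $R$. Then apply Lemma 1 separately to the projections onto $W_\alpha$ and $\operatorname{Sym}^mV$.

Since $\operatorname{per}A[T]\ge0$, the induction hypothesis and Lieb's inequality bound each summand by $\operatorname{per}A$. ∎

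## 6. Remarks

**Rectangles.** Let $\lambda=(m^{r+1})$. By (F3), the partitions occurring in $P$ are $(m+j,m^{r-1},m-j)$ for $0\le j\le m$, and those occurring in $S$ have first part at least $2m$. So only $\lambda^+$ occurs in $K$. Under its hypotheses, Proposition 4 becomes
$$
\bar d_{(m^{r+1})}(A)\le\bar d_{(2m,\,m^{r-1})}(A).
$$
The case $r=3$ is contained in a result of Pate [7], quoted in [8, §3]. The case $(r,m)=(4,3)$ is the example in the introduction.

**Scope.** Condition (10) fails for $\lambda=(3^7)$, which is why part (a) stops at order 20. We make no claim about the immanant conjecture in general, or about its extension to subgroups of $\mathfrak S_n$.

## References

1. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed., Springer, 1997.
2. W. Fulton and J. Harris, *Representation Theory: A First Course*, Springer, 1991.
3. Y. Li, *Lieb's permanental dominance conjecture for ordinary immanants through order fifteen*, arXiv:2609.13412, 2026.
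4. E. H. Lieb, *Proofs of some conjectures on permanents*, J. Math. Mech. 16 (1966), 127–134.
5. T. H. Pate, *A machine for producing inequalities involving immanants and other generalized matrix functions*, Linear Algebra Appl. 254 (1997), 427–466.
6. T. H. Pate, *Row appending maps, Ψ-functions, and immanant inequalities for Hermitian positive semi-definite matrices*, Proc. London Math. Soc. 76 (1998), 307–358.
7. T. H. Pate, *Tensor inequalities, ξ-functions and inequalities involving immanants*, Linear Algebra Appl. 295 (1999), 31–59.
8. I. M. Wanless, *Lieb's permanental dominance conjecture*, in *The Physics and Mathematics of Elliott Lieb*, EMS Press, 2022; arXiv:2202.01867.
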